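\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ac}{\mathcal{A}_C}
\newcommand{\tS}{\widetilde{S}}
\newcommand{\du}{\triangledown}
\newcommand{\gc}{\mathsf{G}_C}
\newcommand{\gkd}{\operatorname{\mathsf{G}_{\it C}\mathsf{-dim}}}
\newcommand{\rgr}{\operatorname{\mathsf{r.grade}}}
\newcommand{\gr}{\operatorname{\mathsf{grade}}}
\newcommand{\depth}{\operatorname{\mathsf{depth}}}
\newcommand{\Ext}{\operatorname{\mathsf{Ext}}}
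\newcommand{\Tor}{\operatorname{\mathsf{Tor}}}
\newcommand{\Hom}{\operatorname{\mathsf{Hom}}}
\newcommand{\RHom}{\operatorname{\mathbf{R}\mathsf{Hom}}}
\newcommand{\Tr}{\operatorname{\mathsf{Tr}}}
\DeclareMathOperator{\hh}{H}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\coker}{Coker}
\DeclareMathOperator{\im}{Im}

\begin{document}
\baselineskip=15pt

\title{Linkage of modules beyond the Auslander class}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Linkage of modules, Serre conditions, semidualizing modules,
Auslander class, totally acyclic complexes}

\begin{abstract}
Let $C$ be a semidualizing module and $M$ a horizontally linked module of
finite $\gc$-dimension. Dibaei and Sadeghi related the Serre conditions on
$M$ and on its link $\lambda M$ to the vanishing of cohomology, assuming that
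$\lambda M$ is in the Auslander class of $C$. We replace this assumption by
necessary and sufficient conditions. We then show that its Tor-vanishing part
alone does not make linkage preserve the Cohen-Macaulay property, even over
complete normal isolated singularities. The examples settle the question
whether an excellent generically Gorenstein ring can carry an acyclic complex
of finite free modules which is not totally acyclic.
\end{abstract}

\maketitle

\section{Introduction}
Peskine and Szpiro \cite{PS} showed that, in a Gorenstein local ring, an ideal
linked to a Cohen-Macaulay ideal is again Cohen-Macaulay, and that this can
fail when the ring is only Cohen-Macaulay. Schenzel \cite[Theorem 4.1]{Sc}
refined their theorem: the condition $(S_n)$ on one side of a link corresponds
to the vanishing of the $n-1$ local cohomology modules just below the top one
on the other side. Martsinkovsky and Strooker \cite{MS} carried linkage over
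to modules by means of the operator $\lambda=\Omega\Tr$.

Dibaei and Sadeghi extended Schenzel's theorem to modules of finite Gorenstein
dimension in \cite{DS1}, and to modules of finite $\gc$-dimension, for a
semidualizing module $C$, in \cite{DS2}. The notation is recalled at the end of
this section. The main result \cite[Theorem 4.6]{DS2} concerns a stable module
$M$ of finite $\gc$-dimension such that $\lambda M$ lies in the Auslander class
$\ac$. For every $n>0$ it asserts the following.
\begin{enumerate}[(I)]
\item $M$ satisfies $\tS_n$ if and only if $M$ is horizontally linked and
$\rgr(\lambda M)\geq n$.
\item When $M$ is horizontally linked, $\rgr(M,C)\geq n$ if and only if
$\lambda M$ satisfies $\tS_n$.
\end{enumerate}
Later work avoids the Auslander class by changing the module or the notion of
linkage. Sadeghi replaces $\lambda M$ by $\lambda M\otimes_RC$ when
$\Tor_1^R(\Tr M,C)=0$ \cite[Section 3]{Sa1}, and by $\fc\lambda M$ when the
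ring is generically Gorenstein and $C$ is an ideal $\fc$
\cite[Section 4]{Sa2}. Linkage relative to $C$ is developed in \cite{DS3}.
In this paper we keep the module $\lambda M$ and determine what each of (I)
and (II) requires.

The paper is arranged as follows. In Section 2, we observe that
$\lambda M\in\ac$ is the conjunction of the two conditions
\begin{align}
\Tor_i^R(\Tr M,C)&=0\quad\text{for all }i>0,\tag{T}\\
\Ext^i_R(C,\Hom_R(M,C))&=0\quad\text{for all }i>0.\tag{E}
\end{align}
We then prove a form of (I) with no assumption on $\lambda M$. A stable module
$M$ of finite $\gc$-dimension is horizontally linked with
$\rgr(\lambda M)\geq n$ if and only if it satisfies $\tS_n$ and
$$\gr\Tor_i^R(\Tr M,C)>n-i\quad\text{for }1\leq i\leq n$$
(see Theorem \ref{thA}). This yields a formula for $\rgr(\lambda M)$ which
applies to every horizontally linked module over a Cohen-Macaulay local ring
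with a canonical module (see Corollary \ref{formula}).

In Section 3, we give the corresponding form of (II), again with no assumption
on $\lambda M$ (see Theorem \ref{thB}). It implies that (II) holds as soon as
$$\depth\Ext^i_R(C,\Hom_R(M,C))_\fp>\min\{n,\depth R_\fp\}-i
\quad\text{for }1\leq i\leq n\text{ and all }\fp.$$
Thus (I) needs only a weak form of (T), and (II) only a weak form of (E). In
both theorems the $\gc$-dimension has to be finite only at primes of depth less
than $n$. The theorems of Peskine--Szpiro and Schenzel extend accordingly (see
Corollaries \ref{corCM} and \ref{corLC}).

It is natural to hope that (T) alone gives both (I) and (II), at least over
good rings. For maximal Cohen-Macaulay modules and $C$ canonical, this is so
over any Cohen-Macaulay local ring on which every acyclic complex of finite
free modules has an acyclic dual. Jorgensen and \c{S}ega \cite{JS2} found
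Artinian rings without this property. It was asserted in \cite{Y} for all
generically Gorenstein rings, and Kimura, Lyle, Otake and Takahashi \cite{KLOT}
gave counterexamples among local domains. Whether there is an \emph{excellent}
generically Gorenstein counterexample is recorded as open by Lyle
\cite[Section 2]{Ly}.

In Section 4, we settle this question. In every dimension $d\geq2$ we construct
a complete Cohen-Macaulay normal domain, with an isolated singularity if
$d\leq4$, and an acyclic complex of finite free modules over it whose dual has
non-zero total cohomology of finite length (see Theorem \ref{thC}). We do not
know whether the singularity can be made isolated for $d\geq5$.

In Section 5, we use these rings to show that the hope above is false. Over
each of them, a maximal Cohen-Macaulay module satisfying (T) can be linked to a
module of any depth between $1$ and $d-1$. We also show that (E) does not imply
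(I), and that the displayed bound on the depths of the Ext modules cannot be
lowered (see Theorem \ref{thD}).\\

All rings are commutative and Noetherian, and all modules are finite. The ring
$R$ is semiperfect, that is, a finite product of local rings, and $C$ is a
\emph{semidualizing} $R$--module: the natural map $R\to\RHom_R(C,C)$ is an
isomorphism. We write $(-)^*=\Hom_R(-,R)$ and $(-)^\du=\Hom_R(-,C)$. Depths of
localizations at $\fp$ are taken over $R_\fp$, and the zero module has infinite
depth and grade. Recall that $\Supp C=\Spec R$ and $\depth C_\fp=\depth R_\fp$
for all $\fp$ \cite{G}. Hence
$$\gr L=\inf\{\depth R_\fp\mid\fp\in\Supp L\}=\inf\{i\mid\Ext^i_R(L,C)\neq0\}$$
for every module $L$. The \emph{reduced grade} is
$\rgr(L,C)=\inf\{i>0\mid\Ext^i_R(L,C)\neq0\}$, and $\rgr(L)=\rgr(L,R)$. The
module $L$ \emph{satisfies} $\tS_n$ if
$\depth L_\fp\geq\min\{n,\depth R_\fp\}$ for all $\fp$. We put
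$X^n(R)=\{\fp\mid\depth R_\fp\leq n\}$.

Let $P_1\overset{f}{\to}P_0\to M\to0$ be a minimal projective presentation. Set
$$\Tr M=\coker f^*,\qquad \Tr_CM=\coker f^\du\cong\Tr M\otimes_RC,\qquad
\lambda_CM=\im f^\du.$$
If $M$ is \emph{stable}, i.e.\ has no non-zero projective summand, then
$\lambda M=\Omega\Tr M$ is the image of $f^*$. So there are exact sequences
\begin{equation}\label{seq}
0\to M^*\to P_0^*\to\lambda M\to0,\qquad 0\to\lambda M\to P_1^*\to\Tr M\to0.
\end{equation}
One calls $M$ \emph{horizontally linked} if $M\cong\lambda^2M$.

\begin{thm}\cite[Theorem 2 and Proposition 3]{MS}\label{MS}
For an $R$--module $M$, the following are equivalent: $M$ is horizontally
linked; $M$ is stable and $\Ext^1_R(\Tr M,R)=0$; $M$ is stable and embeds in a
projective module.
\end{thm}

A module $M$ has $\gc$-dimension zero if $\Ext^i_R(M,C)=0=\Ext^i_R(\Tr_CM,C)$
for all $i>0$, and $\gkd M$ is the least length of a resolution of $M$ by such
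modules. For $C=R$ one speaks of totally reflexive modules and of Gorenstein
dimension. We need the following facts. The first two are in \cite{G} and the
third is \cite[Proposition 2.4]{DS2}.

\begin{thm}\label{G}
Let $M$ be a non-zero $R$--module and $n$ a positive integer.
\begin{enumerate}[\rm(i)]
\item If $R$ is local and $\gkd M<\infty$, then
$$\gkd M=\sup\{i\mid\Ext^i_R(M,C)\neq0\}=\depth R-\depth M.$$
\item If $R$ is Cohen-Macaulay local and $C$ is a canonical module, then
$\gkd M<\infty$.
\item If $\Ext^i_R(\Tr_CM,C)=0$ for $1\leq i\leq n$, then $M$ satisfies
$\tS_n$. The converse holds if $M$ has finite $\gc$-dimension locally on
$X^{n-1}(R)$.
\end{enumerate}
\end{thm}

The depth of a complex over a local ring is the least degree in which its local
cohomology is non-zero. Let $R$ be local, let $L$ be a module, and let $W$ be a
complex with finite homology modules such that $\hh_q(W)\neq0$ and $\hh_i(W)=0$
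for $i<q$. Then, by \cite{FI},
\begin{equation}\label{dep}
\depth\RHom_R(W,L)=\depth L+q.
\end{equation}

\section{Serre conditions and the reduced grade of the link}
The \emph{Auslander class} $\ac$ consists of the modules $L$ for which the
natural map $L\to\Hom_R(C,L\otimes_RC)$ is bijective and
$\Tor^R_i(L,C)=0=\Ext^i_R(C,L\otimes_RC)$ for all $i>0$. It contains the
projective modules, and if it contains two terms of a short exact sequence then
it contains the third \cite{F}. We begin by splitting the hypothesis of
\cite[Theorem 4.6]{DS2} into two parts.

\begin{lem}\label{split}
Let $M$ be a stable $R$--module. Then $\lambda M\in\ac$ if and only if $M$
satisfies both {\rm(T)} and {\rm(E)}.
\end{lem}
\begin{proof}
By (\ref{seq}), if one of $M^*$, $\lambda M$, $\Tr M$ is in $\ac$, then all
three are. So either side of the equivalence implies (T), and we may assume
(T). Then $\Tor_i^R(M^*,C)=0$ for $i>0$, and
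$$0\to M^*\otimes_RC\to P_0^*\otimes_RC\to P_1^*\otimes_RC$$
is exact. It follows that $M^*\otimes_RC\cong M^\du$ and, applying
$\Hom_R(C,-)$, that $M^*\to\Hom_R(C,M^*\otimes_RC)$ is bijective. Hence
$M^*\in\ac$ if and only if (E) holds.
\end{proof}

The next theorem identifies the exact obstruction to (I). For $C=R$ it is the
theorem of Auslander and Bridger \cite[Theorem 4.25]{AB}. Its proof starts from
the adjunction used in \cite[Theorem 4.6]{DS2}, where the higher Tor modules
are assumed to vanish.

\begin{thm}\label{thA}
Let $n$ be a positive integer and $M$ a stable $R$--module of finite
$\gc$-dimension on $X^{n-1}(R)$. The following statements are equivalent.
\begin{enumerate}[\rm(i)]
\item $M$ is horizontally linked and $\rgr(\lambda M)\geq n$.
\item $M$ satisfies $\tS_n$, and $\gr\Tor_i^R(\Tr M,C)>n-i$ for
$1\leq i\leq n$.
\end{enumerate}
\end{thm}
\begin{proof}
By Theorem \ref{MS} and (\ref{seq}), statement (i) says that
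$\Ext^i_R(\Tr M,R)=0$ for $1\leq i\leq n$. This implies $\tS_n$, by Theorem
\ref{G}(iii) with $R$ in place of $C$. So we may assume throughout that $M$
satisfies $\tS_n$.

Truncation gives an exact triangle
$W\to\Tr M\otimes^{\mathbf L}_RC\to\Tr_CM\to$, where
$\hh_q(W)=\Tor_q^R(\Tr M,C)$ for $q>0$ and $\hh_q(W)=0$ for $q\leq0$. Since
$$\RHom_R(\Tr M\otimes_R^{\mathbf L}C,C)\simeq\RHom_R(\Tr M,R),$$
we obtain exact sequences
\begin{equation}\tag{\ref{thA}.1}
\Ext^i_R(\Tr_CM,C)\to\Ext^i_R(\Tr M,R)\to\Ext^i_R(W,C)\to
\Ext^{i+1}_R(\Tr_CM,C).
\end{equation}

(ii)$\Rightarrow$(i). The grade condition gives $\Ext^p_R(\hh_q(W),C)=0$
whenever $p+q\leq n$. By the spectral sequence
$\Ext^p_R(\hh_q(W),C)\Rightarrow\Ext^{p+q}_R(W,C)$, we have $\Ext^i_R(W,C)=0$
for $i\leq n$. By Theorem \ref{G}(iii), $\Ext^i_R(\Tr_CM,C)=0$ for
$1\leq i\leq n$. Now (i) follows from (\ref{thA}.1).

(i)$\Rightarrow$(ii). Suppose that the grade condition fails. Then there are
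$q\geq1$ and a prime $\fp$ with $\hh_q(W)_\fp\neq0$ and
$q+\depth R_\fp\leq n$. For this $\fp$, take $q$ as small as possible. By
(\ref{dep}),
$$\depth\RHom_R(W,C)_\fp=q+\depth R_\fp\leq n.$$
A complex whose cohomology vanishes in all degrees $\leq n$ has depth greater
than $n$. Therefore $\Ext^i_R(W,C)_\fp\neq0$ for some $i\leq n$, and
necessarily $i\geq q\geq1$.

On the other hand, $\fp\in X^{n-1}(R)$ and $M$ satisfies $\tS_n$. So $M_\fp$ is
zero or has $\gc$-dimension zero, by Theorem \ref{G}(i). Thus
$\Ext^j_R(\Tr_CM,C)_\fp=0$ for all $j>0$, and (\ref{thA}.1) gives
$\Ext^i_R(\Tr M,R)_\fp\cong\Ext^i_R(W,C)_\fp\neq0$. This contradicts (i).
\end{proof}

For a module $M$, let $s(M)$ be the supremum of the integers $n$ such that $M$
satisfies $\tS_n$. Letting $n$ vary in Theorem \ref{thA}, we get the following
formula.

\begin{cor}\label{formula}
Let $M$ be a horizontally linked $R$--module of finite $\gc$-dimension. Then
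$$\rgr(\lambda M)=\min\Bigl\{s(M),\
\inf_{i\geq1}\bigl(i-1+\gr\Tor_i^R(\Tr M,C)\bigr)\Bigr\}.$$
If $R$ is Cohen-Macaulay local with canonical module $\omega_R$, this holds
with $C=\omega_R$ for every horizontally linked module $M$.
\end{cor}

\section{Serre conditions and Cohen-Macaulayness of the link}
In this section we study (II). The vanishing of $\Ext^i_R(M,C)$ is first
expressed through $\lambda_CM$, and then $\lambda_CM$ is compared with
$\lambda M$. The first step is a depth count of the kind used in
\cite[Lemma 4.4]{DS2}; see \cite[Section 4]{Sa2} for related statements.

\begin{lem}\label{lamC}
Let $n$ be a positive integer and $M$ a horizontally linked $R$--module of
finite $\gc$-dimension on $X^{n-1}(R)$. Then $\rgr(M,C)\geq n$ if and only if
$\lambda_CM$ satisfies $\tS_n$.
\end{lem}
\begin{proof}
Let $P$ be a minimal projective resolution of $M$, and set $b=\rgr(M,C)$. For
every positive integer $r\leq b$ there is an exact sequence
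\begin{equation}\tag{\ref{lamC}.1}
0\to\lambda_CM\to P_1^\du\to\cdots\to P_r^\du\to K_r\to0,
\end{equation}
in which $K_r=\coker(P_{r-1}^\du\to P_r^\du)$ contains $\Ext^r_R(M,C)$. If
$b\geq n$, take $r=n$. The depth lemma then shows that $\lambda_CM$ satisfies
$\tS_n$.

Conversely, suppose that $\lambda_CM$ satisfies $\tS_n$ and that $b<n$. Choose
$\fp\in\Ass\Ext^b_R(M,C)$, so that $\depth(K_b)_\fp=0$. If $\depth R_\fp>b$,
then (\ref{lamC}.1) gives $\depth(\lambda_CM)_\fp=b$, contrary to $\tS_n$.
Hence $\depth R_\fp\leq b\leq n-1$, and Theorem \ref{G}(i) gives
$$b\leq\depth R_\fp-\depth M_\fp\leq b-\depth M_\fp.$$
Thus $\depth M_\fp=0$ and $\depth R_\fp=b>0$. This is impossible, because $M$
embeds in a projective module.
\end{proof}

Let $M$ be stable. As $\Hom_R(C,M^\du)\cong M^*$, truncation gives an exact
triangle
$$M^*\to\RHom_R(C,M^\du)\to V_M\to,$$
where $\hh^i(V_M)=\Ext^i_R(C,M^\du)$ for $i>0$ and $\hh^i(V_M)=0$ for
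$i\leq0$. Applying $\RHom_R(C,-)$ to $0\to M^\du\to P_0^\du\to\lambda_CM\to0$
gives a second triangle
$$\RHom_R(C,M^\du)\to P_0^*\to\RHom_R(C,\lambda_CM)\to.$$
The composite $M^*\to\RHom_R(C,M^\du)\to P_0^*$ is the inclusion in
(\ref{seq}), whose cokernel is $\lambda M$. So the octahedral axiom provides an
exact triangle
\begin{equation}\label{tri}
V_M\overset{\theta}{\longrightarrow}\lambda M\longrightarrow
\RHom_R(C,\lambda_CM)\longrightarrow.
\end{equation}
Condition (E) says that $V_M$ is acyclic. Without it, the vanishing of
$\Ext^i_R(M,C)$ means that the low local cohomology of $\lambda M$ is that of
$V_M$.

\begin{thm}\label{thB}
Let $n$ be a positive integer and $M$ a horizontally linked $R$--module of
finite $\gc$-dimension on $X^{n-1}(R)$. Set $n_\fp=\min\{n,\depth R_\fp\}$. The
following statements hold.
\begin{enumerate}[\rm(i)]
\item One has $\rgr(M,C)\geq n$ if and only if, for every prime $\fp$, the map
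$$\hh^j_{\fp R_\fp}((V_M)_\fp)\longrightarrow\hh^j_{\fp R_\fp}((\lambda M)_\fp)$$
induced by $\theta$ is bijective for $j<n_\fp$ and injective for $j=n_\fp$.
\item If $\rgr(M,C)\geq n$, then $\lambda M$ satisfies $\tS_n$ if and only if
$\depth(V_M)_\fp\geq n_\fp$ for every prime $\fp$.
\item Assume that
\begin{equation}\tag{\ref{thB}.1}
\depth\Ext^i_R(C,M^\du)_\fp>n_\fp-i\quad\text{for }1\leq i\leq n
\text{ and all }\fp.
\end{equation}
Then $\rgr(M,C)\geq n$ if and only if $\lambda M$ satisfies $\tS_n$.
\end{enumerate}
\end{thm}
\begin{proof}
(i). By (\ref{dep}), $\RHom_R(C,\lambda_CM)_\fp$ and $(\lambda_CM)_\fp$ have
the same depth. So, by Lemma \ref{lamC}, $\rgr(M,C)\geq n$ if and only if the
local cohomology of $\RHom_R(C,\lambda_CM)_\fp$ vanishes in degrees less than
$n_\fp$, for every $\fp$. The assertion now follows from the long exact
sequence of local cohomology attached to (\ref{tri}).

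(ii). This is immediate from (i).

(iii). Consider the spectral sequence
$$\hh^s_{\fp R_\fp}(\hh^i(V_M)_\fp)\Rightarrow
\hh^{s+i}_{\fp R_\fp}((V_M)_\fp).$$
By (\ref{thB}.1), its terms with $s+i\leq n_\fp$ are zero. Hence
$\hh^j_{\fp R_\fp}((V_M)_\fp)=0$ for $j\leq n_\fp$. The condition in (i)
therefore reduces to $\depth(\lambda M)_\fp\geq n_\fp$ for all $\fp$.
\end{proof}

\begin{rmk}
By Lemma \ref{split}, Theorems \ref{thA} and \ref{thB}(iii) together contain
\cite[Theorem 4.6]{DS2}. The finiteness assumption on $X^{n-1}(R)$ is automatic
for a canonical module, but it cannot be dropped in general. For $C=R$ the
conditions on Tor and Ext are empty, while (I) and (II) both fail for $n=2$ and
the residue field of a non-Gorenstein Artinian local ring.
\end{rmk}

We next compare the reduced grades with respect to $R$ and to $C$. The last
assertion below is known when $\Tr M\in\ac$ \cite[Lemma 3.1]{Sa2}.

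\begin{lem}\label{compare}
Let $M$ be an $R$--module and $b=\rgr(M,C)$. There are natural maps
$\Ext^i_R(C,M^\du)\to\Ext^i_R(M,R)$, which are bijective for $i<b$ and
injective for $i=b$. If $\Ext^i_R(C,M^\du)=0$ for $1\leq i\leq n$, then
$\rgr(M)\geq n$ if and only if $b\geq n$.
\end{lem}
\begin{proof}
Consider the triangle $M^\du\to\RHom_R(M,C)\to Y\to$. The cohomology of $Y$
starts in degree $b$, with $\Ext^b_R(M,C)$. Apply $\RHom_R(C,-)$ and use
$\RHom_R(C,\RHom_R(M,C))\simeq\RHom_R(M,R)$. This gives the first assertion
and, when $b$ is finite, an exact sequence
$$\Ext^b_R(M,R)\to\Hom_R(C,\Ext^b_R(M,C))\to\Ext^{b+1}_R(C,M^\du).$$
Its middle term is non-zero, since $\Supp C=\Spec R$. Now assume the vanishing
hypothesis. If $b\geq n$, the first assertion gives $\rgr(M)\geq n$. If $b<n$,
the exact sequence gives $\Ext^b_R(M,R)\neq0$.
\end{proof}

Theorem \ref{thB} yields the following form of the theorem of Peskine and
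Szpiro. It should be compared with \cite[Corollary 4.7]{DS2}, where
$\lambda M\in\ac$ is assumed.

\begin{cor}\label{corCM}
Let $R$ be a Cohen-Macaulay local ring of dimension $d>0$ and $M$ a non-zero
horizontally linked $R$--module of finite $\gc$-dimension. Assume that
$\depth\Ext^i_R(C,M^\du)>d-i$ for $1\leq i\leq d$. The following statements are
equivalent.
\begin{enumerate}[\rm(i)]
\item $M$ is maximal Cohen-Macaulay.
\item $\lambda M$ is maximal Cohen-Macaulay.
\item $\lambda M$ satisfies $\tS_n$ for some $n>d-\depth M$.
\end{enumerate}
\end{cor}
\begin{proof}
For every module $L$ one has $\depth L_\fp\geq\depth L-\dim R/\fp$, and
$d=\depth R_\fp+\dim R/\fp$. Hence (\ref{thB}.1) holds for all $n$.

(i)$\Rightarrow$(ii). By Theorem \ref{G}(i), $\rgr(M,C)=\infty$. Apply Theorem
\ref{thB}(iii) with $n=d$.

(ii)$\Rightarrow$(iii). This is clear.

(iii)$\Rightarrow$(i). By Theorems \ref{thB}(iii) and \ref{G}(i),
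$\rgr(M,C)\geq n>\gkd M$. This forces $\gkd M=0$.
\end{proof}

Schenzel's theorem in its original form needs no finiteness of homological
dimensions. The following contains \cite[Theorem 4.2]{DS1} for rings with a
canonical module, since $\mathcal{A}_{\omega_R}$ consists of the modules of
finite Gorenstein dimension (see \cite[Example 2.10]{DS2}).

\begin{cor}\label{corLC}
Let $(R,\fm)$ be a Cohen-Macaulay local ring of dimension $d$ with canonical
module $\omega_R$, and let $M$ be a horizontally linked $R$--module. Assume
that
$$\depth\Ext^i_R(\omega_R,\Hom_R(\lambda M,\omega_R))_\fp>
\min\{n,\dim R_\fp\}-i$$
for $1\leq i\leq n$ and all $\fp$. Then $M$ satisfies $\tS_n$ if and only if
$\hh^i_\fm(\lambda M)=0$ for $d-n<i<d$.
\end{cor}
\begin{proof}
Apply Theorem \ref{thB}(iii) to $\lambda M$ with $C=\omega_R$, and use local
duality \cite[Corollary 3.5.9]{BH}.
\end{proof}

\section{Acyclic complexes over complete normal domains}
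In this section we construct the rings needed in Section 5. We start from a
totally acyclic complex over a linear section of the spinor tenfold, together
with a module of length four which distinguishes the complex from its dual. A
Bourbaki sequence then replaces this module by a normal quotient ring.

The differentials are modeled on the matrices of Gasharov and Peeva \cite{GP}.
The idea of testing such a family against a small module, so that exactness
fails at one value of the parameter, is due to Jorgensen and \c{S}ega
\cite{JS1}; see also \cite{JS2,HJS}. For Bourbaki sequences of maximal
Cohen-Macaulay modules, see \cite{HK}.

\begin{dfn}\label{sep}
Let $F$ be a complex of finite free modules over a ring $Q$, and let $F^*$ be
its $Q$-dual, with $F_i^*$ in cohomological degree $i$. Let $L$ be a
$Q$--module such that $F\otimes_QL$ is acyclic. We call $L$ \emph{neutral} for
$F$ if $F^*\otimes_QL$ is acyclic. We call $L$ \emph{separating} for $F$ if
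$\hh^i(F^*\otimes_QL)$ is non-zero for at least one $i$ and for only finitely
many $i$.
\end{dfn}

\begin{rmk}\label{rules}
The long exact homology sequence gives two rules.
\begin{enumerate}[(i)]
\item If one term of a short exact sequence is neutral and another is
separating, then the third is separating.
\item Let $Q$ be local and $z$ an $L$-regular element of its maximal ideal. If
$L$ is neutral, or separating, then so is $L/zL$. In the second case,
non-vanishing follows from Nakayama's lemma.
\end{enumerate}
\end{rmk}

The following way of lifting a complex is known (see \cite{BJM}). We include
the proof because we need to follow the dual complex as well.

\begin{lem}\label{lift}
Let $Q$ be a local ring, $z$ a regular element of its maximal ideal, and $G$ a
complex of finite free $Q/zQ$--modules. There is a complex $F$ of finite free
$Q$--modules with the following properties.
\begin{enumerate}[\rm(i)]
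\item $\hh_i(F)\cong\hh_i(G)$ and $\hh^{i+1}(F^*)\cong\hh^i(G^*)$ for all $i$,
where $G^*$ is the dual over $Q/zQ$.
\item Every $Q/zQ$--module which is separating for $G$ is separating for $F$.
\end{enumerate}
\end{lem}
\begin{proof}
Lift the differential of $G$ to maps $\delta\colon L_i\to L_{i-1}$ of free
$Q$--modules, and write $\delta^2=z\tau$. As $z$ is regular,
$\tau\delta=\delta\tau$. Set $F_i=L_i\oplus L_{i-1}$ and
$$\partial(\xi,\eta)=(\delta\xi+z\eta,\ -\tau\xi-\delta\eta).$$
Then $\partial^2=0$.

(i). The map $(\xi,\eta)\mapsto\bar\xi$ is a surjection of complexes $F\to G$.
If $(z\xi,\eta)$ is a cycle in its kernel, then $\eta=-\delta\xi$, so
$(z\xi,\eta)=\partial(0,\xi)$. Thus the kernel is acyclic. The dual
differential is
$$\partial^*(\phi,\psi)=(\delta^*\phi-\tau^*\psi,\ z\phi-\delta^*\psi),$$
and $(\phi,\psi)\mapsto\bar\psi$ maps $F^*$ onto a shift of $G^*$. If
$(\phi,z\psi)$ is a cycle in the kernel, then $\phi=\delta^*\psi$, so
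$(\phi,z\psi)=\partial^*(\psi,0)$. This kernel is acyclic too.

(ii). There is a degreewise split exact sequence $0\to G[1]\to F/zF\to G\to0$.
Let $N$ be separating for $G$. Then $F\otimes N$ is acyclic, and there are
exact sequences
$$\hh^{i-2}(G^*\otimes N)\to\hh^i(G^*\otimes N)\to\hh^i(F^*\otimes N)\to
\hh^{i-1}(G^*\otimes N).$$
So $\hh^i(F^*\otimes N)$ is non-zero for only finitely many $i$, and it is
non-zero for the least $i$ with $\hh^i(G^*\otimes N)\neq0$.
\end{proof}

Let $T$ be the $\CC$-algebra with eight generators $x_{ij},y_{ij}$, where
$i,j\in\{0,1\}$, and ten relations
\begin{equation}\label{T}
\begin{gathered}
x_{00}y_{11}=x_{11}y_{00}=x_{01}y_{10}=x_{10}y_{01}=0,\\
x_{00}y_{10}=x_{10}y_{00},\qquad x_{00}y_{01}=x_{01}y_{00},\\
x_{11}y_{10}=x_{10}y_{11},\qquad x_{11}y_{01}=2x_{01}y_{11},\\
x_{00}x_{11}=-x_{01}x_{10},\qquad 3y_{00}y_{11}=-2y_{01}y_{10}.
\end{gathered}
\end{equation}
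Place $x_{ij}$ at the vertex $(i,j,0)$ of the unit cube and $y_{ij}$ at
$(i,j,1)$. The relations say that antipodal vertices have product zero, and
that on each of the six faces the products along the two diagonals are non-zero
multiples of each other. The \emph{position} of a monomial of degree $n$ is the
sum of its vertices, a lattice point of $[0,n]^3$. The ring $T$ is graded by
degree and position.

For a face $\sigma$, let $T_\sigma$ be the quotient of $T$ by the four
variables not on $\sigma$. Only the relation belonging to $\sigma$ survives. So
$T_\sigma$ is a domain, isomorphic to the coordinate ring of
$\mathbb{P}^1\times\mathbb{P}^1$.

\begin{lem}\label{cube}
Let $n\geq1$. A monomial of degree $n$ is non-zero in $T$ if and only if its
position is on the boundary of $[0,n]^3$. Each boundary lattice point carries a
one-dimensional component of $T_n$. In particular, $\dim_\CC T_n=6n^2+2$ and
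$\dim T=3$.
\end{lem}
\begin{proof}
The position of a monomial is on the boundary if and only if all its variables
lie on one face $\sigma$. Such a monomial has non-zero image in $T_\sigma$.
Each boundary lattice point is the position of a monomial, and any two
monomials of degree $n$ with that position are proportional by the relation of
a face containing it.

Let $m$ be a monomial whose variables do not lie on one face. If two of them
are antipodal, then $m=0$. Otherwise two of them form a diagonal of a face
$\sigma$, and a third is not on $\sigma$. The antipode of the third lies on the
other diagonal of $\sigma$, so the relation of $\sigma$ gives $m=0$. Finally,
the boundary of $[0,n]^3$ has $(n+1)^3-(n-1)^3=6n^2+2$ lattice points.
\end{proof}

For $t>0$, consider the matrices
$$\Phi(t)=\begin{pmatrix}x_{00}&tx_{01}\\x_{10}&x_{11}\end{pmatrix},\qquad
\Psi(t)=\begin{pmatrix}y_{11}&-ty_{01}\\-y_{10}&y_{00}\end{pmatrix}.$$
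The relations (\ref{T}) give $\Phi(t)\Psi(t)=0=\Psi(t)\Phi(2t)$. Hence we have
a complex $G$ with
$$G_i=T^2,\qquad\partial_{2i}=\Phi(2^i),\qquad\partial_{2i+1}=\Psi(2^i)
\qquad(i\in\mathbb{Z}).$$

\begin{prop}\label{base}
The module $T$ is neutral for $G$, and there is a graded $T$--module $N$ of
length four which is separating for $G$.
\end{prop}
\begin{proof}
Let $\partial$ be one of $\Phi(t)$, $\Psi(t)$ or their transposes. Its entries
are non-zero multiples of the vertices of a face $\sigma$, and its diagonals
correspond to the diagonals of $\sigma$. Its determinant is
$(1+t)x_{00}x_{11}$ or $(1+\frac32t)y_{00}y_{11}$, which is non-zero in
$T_\sigma$. We claim that
\begin{equation}\tag{\ref{base}.1}
\operatorname{rank}(\partial\colon T_{n-1}^2\to T_n^2)\geq\rho_n:=6n^2-6n+2
\quad\text{for }n\geq1.
\end{equation}
The proof uses only these properties of $\partial$ and Lemma \ref{cube}. So,
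after a symmetry of the cube, we may suppose that the columns of $\partial$ are
$$c_j=\gamma_{0j}x_{0j}e_0+\gamma_{1j}x_{1j}e_1\qquad(j=0,1),$$
where $e_0,e_1$ is a basis of $T^2$ and the scalars $\gamma_{ij}$ are non-zero.

The map $\partial$ preserves the third coordinate $r$ of the position. For
$r=0$ it is the map $(T_\sigma)_{n-1}^2\to(T_\sigma)_n^2$, which is injective
and so has rank $2n^2$. Now fix $r$ with $1\leq r\leq n-1$; in particular
$n\geq2$. Give $e_0$ the position $(1,0,0)$ and $e_1$ the position $(0,0,0)$.
If $m$ is a non-zero monomial of degree $n-1$ and position $(p,q,r)$, then
$mc_j$ is homogeneous of position $(p+1,q+j,r)$. By Lemma \ref{cube}, it is
non-zero when $(p,q+j,r)$ or $(p+1,q+j,r)$ is on the boundary of $[0,n]^3$.
Hence the following choices give non-zero elements of the image:
$$\begin{array}{c|c|c|c}
(p,q)&\text{range}&j&\text{position of }mc_j\\\hline
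(p,0)&0\leq p\leq n-1&0&(p+1,0,r)\\
(p,n-1)&0\leq p\leq n-1&1&(p+1,n,r)\\
(0,q)&1\leq q\leq n-1&0&(1,q,r)\\
(n-1,q)&1\leq q\leq n-1&0&(n,q,r)
\end{array}$$
These $4n-2$ elements have distinct positions, so they are linearly
independent. The rank is thus at least $2n^2+(n-1)(4n-2)=\rho_n$, as claimed.

Now $\rho_1=2=\dim T_0^2$, and $\rho_n+\rho_{n+1}=12n^2+4=\dim T_n^2$ for
$n\geq1$. So (\ref{base}.1) shows that $G$ and $G^*$ are exact in every degree.

To define $N$, put $N=N_0\oplus N_1$ with $N_0=N_1=\CC^2$. Every variable kills
$N_1$ and maps $N_0$ to $N_1$, as follows:
$$x_{00},y_{00},y_{11}\mapsto I,\quad y_{01},y_{10}\mapsto0,\quad
x_{01}\mapsto E_{12},\quad x_{10}\mapsto E_{21},\quad
x_{11}\mapsto D=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.$$
Here the $E_{ij}$ are matrix units. All quadrics act as zero, so $N$ is a
$T$--module. Each differential of $G\otimes N$ or $G^*\otimes N$ is given by a
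square matrix $N_0^2\to N_1^2$. The homology of these complexes is the direct
sum of the kernels and cokernels of these matrices. For $\Psi(t)$ and its
transpose the matrix is the identity. For $\Phi(t)$ and its transpose the
determinants are, respectively,
\begin{align*}
\det\begin{pmatrix}I&tE_{12}\\E_{21}&D\end{pmatrix}
&=\det(D-tE_{22})=-(t+1),\\
\det\begin{pmatrix}I&E_{21}\\tE_{12}&D\end{pmatrix}
&=\det(D-tE_{11})=t-1.
\end{align*}
For $t=2^i$ the first is never zero, and the second is zero only for $i=0$.
Hence $N$ is separating.
\end{proof}

We now realize $T$ as a linear section of a smooth variety. Let $A=(a_{ij})$ be
a generic skew-symmetric $5\times5$ matrix, let $w=(w_1,\ldots,w_5)^{\mathsf T}$
and $w_0$ be further variables, and let
\begin{align*}
\pi_1&=a_{23}a_{45}-a_{24}a_{35}+a_{25}a_{34},&
\pi_2&=-a_{13}a_{45}+a_{14}a_{35}-a_{15}a_{34},\\
\pi_3&=a_{12}a_{45}-a_{14}a_{25}+a_{15}a_{24},&
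\pi_4&=-a_{12}a_{35}+a_{13}a_{25}-a_{15}a_{23},\\
\pi_5&=a_{12}a_{34}-a_{13}a_{24}+a_{14}a_{23}
\end{align*}
be the signed Pfaffians of $A$. Set
$$S=\CC[w_0,\ldots,w_5,a_{ij}]/(w_0w_i-\pi_i,\ (Aw)_i\mid1\leq i\leq5).$$
This is the homogeneous coordinate ring of the spinor tenfold in
$\mathbb{P}^{15}$. It is Cohen-Macaulay of dimension $11$, and $\Proj S$ is
smooth; see \cite[Section 1]{Mu} and \cite[Section 6]{RS}.

\begin{lem}\label{section}
The ring $T$ is the quotient of $S$ by a regular sequence of eight linear
forms.
\end{lem}
\begin{proof}
Make the substitution
\begin{gather*}
w_0=x_{00},\quad w_5=x_{11},\quad a_{13}=x_{01},\quad a_{24}=x_{10},\quad
a_{12}=a_{14}=a_{23}=a_{34}=0,\\
a_{35}=a_{45}=-y_{00},\quad w_3=-2y_{11},\quad w_4=-y_{11},\\
a_{15}=w_2=y_{01},\quad a_{25}=w_1=y_{10}.
\end{gather*}
It is a surjection of polynomial rings whose kernel is generated by eight
linear forms. The ten quadrics become
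$$\begin{array}{c|c|c}
i&w_0w_i-\pi_i&(Aw)_i\\\hline
1&x_{00}y_{10}-x_{10}y_{00}&x_{11}y_{01}-2x_{01}y_{11}\\
2&x_{00}y_{01}-x_{01}y_{00}&x_{11}y_{10}-x_{10}y_{11}\\
3&-2x_{00}y_{11}-x_{10}y_{01}&-x_{01}y_{10}-x_{11}y_{00}\\
4&-x_{00}y_{11}-x_{01}y_{10}&-x_{10}y_{01}-x_{11}y_{00}\\
5&x_{00}x_{11}+x_{01}x_{10}&-2y_{01}y_{10}-3y_{00}y_{11}
\end{array}$$
The four entries in rows $3$ and $4$ are linearly independent combinations of
the four monomials in the first line of (\ref{T}). The other six entries are
the remaining relations of $T$. Since $S$ is Cohen-Macaulay and
$\dim T=3=\dim S-8$, the eight linear forms are a regular sequence.
\end{proof}

We also need the Bertini theorem for degeneracy loci, in the following form.

\begin{thm}[see \cite{Kl} and {\cite[\S4]{Ba}}]\label{bertini}
Let $Y$ be a smooth complex projective variety of dimension at most five, and
$\mathcal{E}$ a globally generated vector bundle of rank $r\geq1$ on $Y$. Then
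$r-1$ general sections of $\mathcal{E}$ give an exact sequence
$$0\to\cO_Y^{\,r-1}\to\mathcal{E}\to\mathcal{I}_Z\otimes\det\mathcal{E}\to0,$$
where $Z$ is empty or smooth of pure codimension two.
\end{thm}

We can now prove the main result of this section.

\begin{thm}\label{thC}
For every $d\geq2$ there are a complete Cohen-Macaulay normal local domain $R_d$
of dimension $d$, with coefficient field $\CC$, and an acyclic complex $F$ of
finite free $R_d$--modules such that $\bigoplus_i\hh^i(F^*)$ is non-zero and of
finite length. For $d\leq4$ the ring $R_d$ is an isolated singularity.
\end{thm}
\begin{proof}
When we call a graded module neutral or separating, we mean its localization at
the irrelevant ideal. By Proposition \ref{base}, Lemma \ref{section} and eight
applications of Lemma \ref{lift}, there is a complex $F'$ of finite free
modules over the localization of $S$ for which $S$ is neutral and $N$ is
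separating. Let $U$ be the eleventh syzygy of $N$ in a graded free resolution
over $S$. It is maximal Cohen-Macaulay, and it is separating by Remark
\ref{rules}(i).

Suppose first that $2\leq d\leq4$. Let $S'$ and $U'$ be the reductions of $S$
and $U$ modulo $9-d$ general linear forms. Both have depth $d+2$, and
$Y=\Proj S'$ is a smooth variety of dimension $d+1\leq5$ by Bertini's theorem.
By Remark \ref{rules}(ii), $S'$ is neutral and $U'$ is separating.

As $N$ has finite length, the sheaf of $U$ is the first term of a finite exact
sequence whose other terms are sums of line bundles $\cO(j)$. So it is a vector
bundle whose determinant is a power of $\cO(1)$, and the same holds for the
sheaf of $U'$ on $Y$. Apply Theorem \ref{bertini} to a globally generated twist
of this bundle, and take sections of all twists. Since $S'$ and $U'$ have depth
at least four, they are the section modules of their sheaves, and
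$\hh^1(Y,\cO_Y(j))=0$ for all $j$. We obtain an exact sequence
\begin{equation}\tag{\ref{thC}.1}
0\to(S')^{r-1}\to U'(m)\to J(m')\to0,
\end{equation}
where $m,m'$ are integers and $J\subseteq S'$ is the saturated ideal of $Z$.

By Remark \ref{rules}(i), the module $J$ is separating, and then so is
$B=S'/J$. In particular $B\neq0$, so $Z$ is non-empty and $\dim B=d$. The
sequence (\ref{thC}.1) gives $\depth J\geq d+1$, whence $\depth B\geq d$. Thus
$B$ is Cohen-Macaulay and $\Proj B=Z$ is smooth.

Let $R_d$ be the completion of $B$ at its irrelevant ideal. As $B$ is
excellent, $R_d$ is a Cohen-Macaulay isolated singularity. Since $d\geq2$, it
is normal by Serre's criterion, and hence a domain. Put $F=F'\otimes R_d$.
Because $B$ is separating, $F$ is acyclic and $\hh^i(F^*)$ is non-zero for a
finite non-empty set of $i$. An acyclic complex of finite free modules over a
regular local ring is split exact. So each $\hh^i(F^*)$ vanishes on the
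punctured spectrum and has finite length.

For $d>4$, set $R_d=R_{d-1}[[z]]$ and lift the complex by Lemma \ref{lift}(i).
This only shifts the cohomology of the dual.
\end{proof}

\begin{rmk}
There is also a complete local domain of dimension one with such a complex. Let
$B$ be the graded ring above for $d=2$, and let $\ell_1,\ell_2$ be a regular
sequence of linear forms in $B$. Then $B[t]/(\ell_1-t\ell_2)\cong
B[\ell_1/\ell_2]$ is a domain. So
$B_1=(B\otimes_\CC\CC(t))/(\ell_1-t\ell_2)$ is a one-dimensional standard graded
domain over $\CC(t)$. Its completion is a domain, because its associated graded
ring is $B_1$. By flatness and Remark \ref{rules}(ii), the complex induced by
$F'$ over this completion is acyclic and its dual is not.
\end{rmk}

\section{Linkage over complete normal domains}
Let $R$ be Cohen-Macaulay local with canonical module $\omega_R$, and take
$C=\omega_R$. If $M$ is a stable maximal Cohen-Macaulay module satisfying (T),
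then $\Ext^i_R(\Tr M,R)=0$ for all $i>0$ by Theorem \ref{thA}. So $M$ is a
cycle module in an acyclic complex of finite free modules. If the dual of this
complex is acyclic, then $M$ is totally reflexive and $\lambda M$ is maximal
Cohen-Macaulay. The rings of Section 4 show that, in general, the depth of
$\lambda M$ is subject to no restriction beyond being positive.

\begin{thm}\label{thD}
Let $(R,\fm)$ be the ring $R_d$ of Theorem \ref{thC}, and let $C=\omega_R$.
\begin{enumerate}[\rm(i)]
\item For every $j$ with $0<j<d$ there is a horizontally linked maximal
Cohen-Macaulay module $M$ satisfying {\rm(T)} with $\depth\lambda M=j$.
Moreover, $\Ext^i_R(\lambda M,R)=0$ for all $i>0$, and $\Ext^i_R(M,R)=0$ for
all $i\gg0$. In particular, {\rm(T)} does not imply {\rm(II)}.
\item There is a horizontally linked maximal Cohen-Macaulay module $M$
satisfying {\rm(E)} with $\rgr(\lambda M)<\infty$. In particular, {\rm(E)} does
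not imply {\rm(I)}.
\item Let $n\geq2$. If $d$ is large enough, there is a horizontally linked
module $M$ such that $\lambda M$ is maximal Cohen-Macaulay,
$\Ext^i_R(C,M^\du)=0$ for $0<i<n$, and $\rgr(M,C)=n-1$. In particular, the
strict inequality in {\rm(\ref{thB}.1)} cannot be replaced by a weak one.
\end{enumerate}
\end{thm}
\begin{proof}
Let $F$ be the complex of Theorem \ref{thC} and put $H^k=\hh^k(F^*)$. Let $u$
and $v$ be the least and the greatest $k$ with $H^k\neq0$. Let $M_l$ be the
stable module obtained from $\coker(F_{l+1}\to F_l)$ by removing free summands.
It is a syzygy of arbitrarily high order. So it is zero or maximal
Cohen-Macaulay, and it is horizontally linked by Theorem \ref{MS}. Also
\begin{equation}\tag{\ref{thD}.1}
\Ext^i_R(M_l,R)\cong H^{l+i}\quad\text{for }i>0.
\end{equation}

Let $B^k\subseteq F_k^*$ be the module of coboundaries and $D^k=F_k^*/B^k$. Up
to free summands, $\lambda M_l=B^{l+1}$ and $\Tr M_l=D^{l+1}$. There are exact
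sequences
$$0\to B^k\to F_k^*\to D^k\to0,\qquad 0\to H^k\to D^k\to B^{k+1}\to0.$$
As $H^k$ has finite length, they give $\hh^0_\fm(B^k)=0$,
$\hh^1_\fm(B^k)\cong H^k$, and $\hh^i_\fm(B^k)\cong\hh^{i-1}_\fm(B^{k+1})$ for
$1<i<d$. Therefore
\begin{equation}\tag{\ref{thD}.2}
\hh^0_\fm(\lambda M_l)=0,\qquad\hh^i_\fm(\lambda M_l)\cong H^{l+i}
\quad\text{for }0<i<d.
\end{equation}

If $l<u$, then $\cdots\to F_{l-1}^*\to F_l^*\to F_{l+1}^*$ is a free resolution
of $D^{l+1}$. Its dual is a part of $F$, and its tensor product with $\omega_R$
is a part of $\Hom_R(F,\omega_R)$. The latter complex is acyclic, since the
cycles of $F$ are maximal Cohen-Macaulay. Hence
\begin{equation}\tag{\ref{thD}.3}
\Tor_i^R(\Tr M_l,\omega_R)=0=\Ext^i_R(\lambda M_l,R)
\quad\text{for }i>0\text{ and }l<u.
\end{equation}

(i). Take $M=M_{u-j}$. By (\ref{thD}.2), $\depth\lambda M=j$. The vanishing
statements are (\ref{thD}.3) and (\ref{thD}.1). Statement (II) fails for
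$n=j+1$, since $\rgr(M,\omega_R)=\infty$.

(ii). Take $M=M_v$. By (\ref{thD}.1), $\rgr(M)=\infty$, so (E) holds by Lemma
\ref{compare}. Suppose that $\rgr(\lambda M)=\infty$. Then $M$ is totally
reflexive. As $M$ is a syzygy of $M_{u-1}$, the maximal Cohen-Macaulay module
$M_{u-1}$ has finite Gorenstein dimension, and so is totally reflexive. This
contradicts $\Ext^1_R(M_{u-1},R)\cong H^u\neq0$.

(iii). By the last paragraph of the proof of Theorem \ref{thC}, the number
$v-u$ is the same for all $d\geq4$. Let $d\geq\max\{4,n+v-u\}$ and
$l=v-d+n-1$, so that $l<u$. Take $M=\lambda M_l$. Then $\lambda M\cong M_l$ is
maximal Cohen-Macaulay. By (\ref{thD}.2), the greatest $i<d$ with
$\hh^i_\fm(M)\neq0$ is $v-l=d-n+1$. So $\rgr(M,\omega_R)=n-1$ by local duality.
By Lemma \ref{compare} and (\ref{thD}.3),
$$\Ext^i_R(C,M^\du)\subseteq\Ext^i_R(M,R)=0\quad\text{for }0<i\leq n-1.$$
The weak form of (\ref{thB}.1) holds, since for $i=n$ it imposes no condition.
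\end{proof}

In the terminology of \cite{KLOT,Ly}, a ring satisfies $(\mathbf{tac})$ if
every acyclic complex of finite projective modules has an acyclic dual. It
satisfies $(\mathbf{tr})$ if every module $L$ with $\Ext^i_R(L,R)=0$ for all
$i>0$ is totally reflexive. The module $\lambda M$ of Theorem \ref{thD}(i) has
this vanishing property and is not maximal Cohen-Macaulay. We thus obtain the
answer to the question in \cite[Section 2]{Ly}.

\begin{cor}
In every dimension $d\geq2$ there is a complete, hence excellent,
Cohen-Macaulay normal local domain which satisfies neither $(\mathbf{tac})$ nor
$(\mathbf{tr})$. For $d\leq4$ it can be chosen to be an isolated singularity.
\end{cor}

\end{document}
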